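\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools,enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\uE}{\overline{E}}
\newcommand{\lE}{\underline{E}}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\ind}{\mathbb{I}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Imprecision survives computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algorithm can turn a sequence that is random for a biased coin into one that is random for a fair coin. We determine what remains of this fact when forecasts are imprecise. For computable interval forecasts $I$ and $J$, every Martin-L\"of random sequence for $I$ computes one for $J$ if and only if a single outcome with forecast $J$ can be simulated, with arbitrarily small error, from finitely many outcomes with forecast $I$. When this criterion holds, one total algorithm converts all random sequences. When it fails, some random sequence for $I$ computes nothing that obeys even the frequency laws for $J$. The same theorem holds on all finite outcome sets, for closed convex sets of positive probabilities. We deduce that no algorithm can be relied on to decrease the odds ratio of an interval forecast. Moreover, the Turing degrees of its random sequences determine an interval $[p,q]$ with $0<p<q<1$ up to exchanging the two outcomes, whereas all computable precise forecasts in $(0,1)$ have the same Martin-L\"of random degrees.
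\end{abstract}

\maketitle

\section{Introduction}
This paper asks to what extent the imprecision in a random sequence can be removed by processing that sequence.

De Cooman and De Bock \cite{CB} call a binary sequence random for an interval forecast $I=[p,q]$ when no allowable betting strategy gets arbitrarily rich on it, if outcomes can be bought for $q$ and sold for $p$. They show that some such sequences are random for no computable forecasting system of smaller highest imprecision \cite[Theorem~37]{CB}. In later work with Persiau, they extend the theory to finite outcome sets \cite{PBC1}, show that a non-computable precise forecasting system can have the same computably random sequences as an interval \cite{PBC2}, and identify their version of Martin-L\"of randomness with Levin's randomness for a class of measures \cite{CPB}.

These results keep the sequence fixed and vary its description. But we might also try to get rid of the imprecision by transforming the data, and for precise forecasts this works extremely well. Von Neumann's procedure removes the bias from a coin \cite{vN}. By the theorem of Levin and Kautz \cite{ZL,Kautz}, every non-computable sequence that is Martin-L\"of random for a computable measure is Turing equivalent to one that is Martin-L\"of random for a fair coin. Bienvenu and Monin \cite{BM} extract fair-coin randomness from certain classes of measures in which, roughly speaking, the measure can be identified from the data. So we're led to the following question.
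\begin{quote}
For which $I$ and $J$ does every sequence that is random for $I$ compute a sequence that is random for $J$?
\end{quote}

The question has a finite counterpart. Processes whose conditional probabilities lie in an interval centred at $1/2$ are the sources of Santha and Vazirani \cite{SV}, who proved that no function of finitely many of their outcomes has a smaller worst-case bias than a single outcome; see also Ref.~\cite{RVW}. Beigi, Etesami and Gohari \cite{BEG} refined this result, and determined which sources with positive probabilities on larger outcome sets yield an almost fair bit; zero probabilities are treated in Ref.~\cite{BBEG}.

Such results don't settle our question. The algorithm may depend on the sequence, it may fail to halt on other sequences, and its output has to be random only in an asymptotic sense. Freedom of this kind can matter a great deal: every three-valued diagonally non-computable function computes a two-valued one, although no single algorithm does the job \cite{Jockusch}. For effective Hausdorff dimension, the impossibility of extraction by arbitrary Turing reductions is a theorem of Miller \cite{Miller}.

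We answer the question for all computable interval forecasts, and for a large class of imprecise models on finite outcome sets. After fixing notation in Section~\ref{sec:prelim}, we introduce in Section~\ref{sec:simulation} the \emph{defect} $\df(I,J)$: the infimum error with which one outcome with forecast $J$ can be simulated from finitely many outcomes with forecast $I$. Our main results, Theorems~\ref{thm:main} and~\ref{thm:path}, say that the conversion of random sequences is possible exactly when this defect vanishes, and that a single random sequence for $I$ witnesses all the failures.

The proof takes three steps. In Section~\ref{sec:completion}, we show that simulations gain nothing from being allowed to withhold their answer. This also lets us compute the defect. In Section~\ref{sec:frequencies}, we turn an error in each separate output into an error in relative frequencies. And in Section~\ref{sec:path}, we construct a random sequence on which all algorithms make such errors.

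Section~\ref{sec:intervals} draws the consequences for intervals. We find that the odds ratio $q(1-p)/[p(1-q)]$ must strictly increase under any conversion, unless the interval is left unchanged or reflected. Both endpoints can therefore be recovered, up to this reflection, from the Turing degrees of the random sequences alone. Two routine proofs are deferred to the Appendix.

\section{Credal sets and their random paths}\label{sec:prelim}

\subsection{A single forecast}
Throughout, $\X$ and $\Y$ are finite sets of \emph{outcomes}, coded as integers, with at least two elements. A \emph{gamble} is a real function $g$ on such a set, and $\osc g\coloneqq\max g-\min g$. A \emph{credal set} $K$ on $\X$ is a non-empty closed convex set of probability mass functions on $\X$. Its upper and lower expectations are
\[
\uE_K(g)\coloneqq\max_{r\in K}E_r(g)\quad\text{and}\quad\lE_K(g)\coloneqq-\uE_K(-g),
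\quad\text{where }E_r(g)\coloneqq\sum_{x\in\X}r(x)g(x).
\]
We identify an interval forecast $[p,q]\subseteq[0,1]$ with the credal set of all $r$ on $\{0,1\}$ such that $p\leq r(1)\leq q$.

We call $K$ \emph{computable} if $\uE_K(g)$ is a computable real number, uniformly in the rational gamble $g$. We call $K$ \emph{positive} if $r(x)>0$ for all $r\in K$ and $x\in\X$, and \emph{admissible} if it is positive or contains a point mass. \emph{Every interval forecast is admissible.} Finally, $K$ is \emph{solid} if it has non-empty interior in the hyperplane $\sum_xr(x)=1$, and \emph{flat} otherwise.

A positive solid $K$ is \emph{$c$-regular} for some rational $c\in(0,1)$, by which we mean that
\begin{enumerate}[label=R\arabic*.,ref=R\arabic*]
\item\label{R1} $r(x)\geq c$ for all $r\in K$ and $x\in\X$;
\item\label{R2} there is some $r^\circ\in K$ such that $E_{r^\circ}(g)\leq\uE_K(g)-c\osc g$ for all gambles $g$.
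\end{enumerate}
For \ref{R2}, take an interior point $r^\circ$, and $c$ so small that moving mass $c$ from any outcome to any other keeps it in $K$.

\subsection{Sequences of outcomes}
Finite sequences $s\in\X^*$ are \emph{situations}, and infinite sequences $\omega\in\X^\N$ are \emph{paths}, where $\N=\{1,2,\dots\}$. We write $\square$ for the empty situation, $|s|$ for the length of $s$, $t\sqsupseteq s$ when $t$ extends $s$, and $\Gamma(s)$ for the set of paths that extend $s$. Unions of such sets are \emph{open}. The unknown path is $X$, and its first $n$ outcomes are $X_{1:n}$. For a real function $M$ on $\X^*$, $M(s\cdot)$ is the gamble $x\mapsto M(sx)$, and $M$ is a \emph{supermartingale} for $K$ if $\uE_K(M(s\cdot))\leq M(s)$ for all $s$.

A \emph{strategy} is a map $\nu\colon\X^*\to K$, or in other words a precise forecasting system compatible with $K$. It needn't be computable. Let $P^\nu(\cdot\vert s)$ and $E^\nu(\cdot\vert s)$ refer to the process that starts with $s$, and in each $t\sqsupseteq s$ draws the next outcome from $\nu(t)$. For bounded Borel functions $h$ and Borel sets $B$ of paths, let
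\[
\uE_K(h\vert s)\coloneqq\sup_\nu E^\nu(h\vert s)
\quad\text{and}\quad
\uP(B\vert s)\coloneqq\sup_\nu P^\nu(B\vert s).
\]
We omit $s$ when $s=\square$, and let $\lP(B)\coloneqq1-\uP(B^c)$. We'll use the following standard facts, proved in the Appendix.

\begin{proposition}\label{prop:upper}
For any credal set $K$ and situation $s$:
\begin{enumerate}[label=\upshape U\arabic*.,ref=U\arabic*]
\item\label{U1} $\uE_K(h\vert s)=\uE_K(\uE_K(h\vert s\cdot))$;
\item\label{U2} $\uP(\cdot\vert s)$ is subadditive, and if $h_n\nearrow h$ then $\uE_K(h_n\vert s)\nearrow\uE_K(h\vert s)$;
\item\label{U3} if $M\geq0$ satisfies the supermartingale inequality in all $t\sqsupseteq s$, and $a>0$, then $\uP(M(X_{1:n})\geq a\text{ for some }n\geq|s|\,\vert\,s)\leq M(s)/a$;
\item\label{U4} if $B$ is open and $\uP(B\vert s)<1$, then $\inf_{t\sqsupseteq s}\uP(B\vert t)=0$.
\end{enumerate}
\end{proposition}

When $K$ is computable, \ref{U1} lets us compute $\uE_K(h\vert s)$ by backward recursion for every rational-valued $h$ that depends on finitely many outcomes.

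\subsection{Randomness and computation}
We follow the definitions in Refs.~\cite{CB,PBC1}. A \emph{test process} is a non-negative real function $T$ on $\X^*$ with $T(\square)=1$. Let $\A$ be any countable set of test processes. A path is \emph{$\A$-random} for $K$ if all supermartingales for $K$ in $\A$ are bounded on it. Taking for $\A$ the lower semicomputable test processes gives \emph{Martin-L\"of randomness}, and taking the computable ones gives \emph{computable randomness}. A path $\omega$ is \emph{Schnorr random} for $K$ if there are no computable test supermartingale $T$ for $K$ and computable, non-decreasing and unbounded $\tau\colon\N\to[0,\infty)$ such that $T(\omega_{1:n})\geq\tau(n)$ infinitely often.

Our weakest notion involves relative frequencies only. A path $\omega$ is \emph{weakly Church random} for $K$ if, for all infinite recursive sets $R\subseteq\N$ and all gambles $g$,
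\[
\overline{\operatorname{av}}_R(g,\omega)\coloneqq
\limsup_{n\to\infty}\frac{\sum_{k\in R,\,k\leq n}g(\omega_k)}{|R\cap[1,n]|}\leq\uE_K(g).
\]

\begin{proposition}\label{prop:order}
For any credal set, Martin-L\"of randomness implies computable randomness, which implies Schnorr randomness, which implies weak Church randomness.
\end{proposition}
\noindent For intervals, this is in Ref.~\cite{CB}; the general case is proved in the Appendix.

We describe a \emph{Turing functional} by a recursive map $\Phi\colon\X^*\times\N\to\Y\cup\{\bot\}$ such that $\Phi(s,n)=y\in\Y$ implies $\Phi(t,n)=y$ for all $t\sqsupseteq s$. The value $\bot$ means that the $n$-th output hasn't appeared after $|s|$ steps. Let $\Phi(\omega,n)$ be the eventual value of $\Phi(\omega_{1:d},n)$. We say that $\omega$ \emph{computes} $\varpi\in\Y^\N$ if there is some $\Phi$ with $\Phi(\omega,n)=\varpi_n$ for all $n$, and that $\Phi$ is \emph{total} if $\Phi(\omega,n)\neq\bot$ for all $\omega$ and $n$. Paths that compute each other have the same \emph{Turing degree}. Gambles $g\colon\Y\to[0,1]$ are always extended by $g(\bot)\coloneqq0$.

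\section{Simulating a single forecast}\label{sec:simulation}
Let $K$ be a credal set on $\X$, and $L$ one on $\Y$. A \emph{block map} of length $n\geq0$ is a map $f\colon\X^n\to\Y$. We regard it as a function of $X_{1:n}$, and we can lengthen it by letting it ignore additional outcomes.

\begin{definition}[Defect]
The \emph{defect} of a block map $f$, with respect to $K$ and $L$, is
\[
\df(f)\coloneqq\max_{g\colon\Y\to[0,1]}\bigl[\uE_K(g\circ f)-\uE_L(g)\bigr]\geq0.
\]
We let $\df_n(K,L)$ be the least defect of a block map of length $n$, and $\df(K,L)\coloneqq\inf_n\df_n(K,L)$.
\end{definition}

So $f$ has zero defect when its distribution belongs to $L$ under every strategy for $K$. If $L=[a,b]$ is an interval and $f$ is the indicator of an event $A$, then
\begin{equation}\label{eq:binary}
\df(f)=\max\{0,\ a-\lP(A),\ \uP(A)-b\}.
\end{equation}
The defect involves neither computability nor infinite sequences. It nevertheless decides our question.

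\begin{theorem}[Conversion of randomness]\label{thm:main}
Let $K$ and $L$ be computable credal sets, with $K$ admissible. Then the following statements are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\df(K,L)=0$;
\item some total Turing functional maps all Martin-L\"of, computably and Schnorr random paths for $K$ to paths that are random in the same sense for $L$;
\item every Martin-L\"of random path for $K$ computes a Martin-L\"of random path for $L$;
\item every Martin-L\"of random path for $K$ computes a weakly Church random path for $L$.
\end{enumerate}
\end{theorem}

In the language of mass problems, Muchnik reducibility between these classes of random paths coincides with Medvedev reducibility, even by total functionals. The difficult implication is (iv)$\Rightarrow$(i), and we'll prove it in a stronger form.

\begin{theorem}[One path for all forecasts]\label{thm:path}
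Let $K$ be a computable admissible credal set, and $\A$ any countable set of test processes. There is an $\A$-random path $\omega$ for $K$ such that, for every credal set $L$ on any finite outcome set, computable or not: if $\omega$ computes a weakly Church random path for $L$, then $\df(K,L)=0$.
\end{theorem}

Both proofs are completed in Section~\ref{sec:path}. Here we deal with the easy direction, where we apply increasingly accurate block maps to successive blocks.

\begin{proof}[Proof of {\upshape(i)$\Rightarrow$(ii)} in Theorem~\ref{thm:main}]
Let $\Y_0$ be the set of outcomes with positive upper probability under $L$, and $b>0$ a rational lower bound for these upper probabilities. Let $\pi\colon\Y\to\Y_0$ fix all elements of $\Y_0$. For any gamble $h\geq0$ on $\Y$, we then have $\uE_L(h\circ\pi)=\uE_L(h)$ and $h\circ\pi\leq\uE_L(h)/b$.

The number $\df(f)$ is computable uniformly in $f$, as the maximum of a computable Lipschitz function on a cube. We can therefore effectively find block maps $f_k$ of lengths $n_k\geq1$ with $\df(f_k)<b2^{-k}$. They satisfy
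\begin{equation}\label{eq:block}
\uE_K(h\circ\pi\circ f_k)\leq(1+2^{-k})\uE_L(h)\quad\text{for all }h\geq0.
\end{equation}
Let $N_k\coloneqq n_1+\dots+n_k$, with $N_0\coloneqq0$. The $k$-th output $Y_k$ of our functional is the value of $\pi\circ f_k$ on the outcomes at times $N_{k-1}+1,\dots,N_k$.

Given a test supermartingale $T$ for $L$, let $a_k\coloneqq\prod_{i=1}^k(1+2^{-i})<3$, $T'(\square)\coloneqq1$ and
\[
T'(s)\coloneqq\uE_K(T(Y_{1:k})\vert s)/a_k\quad\text{when }N_{k-1}<|s|\leq N_k.
\]
This is a test supermartingale for $K$. Inside a block, use \ref{U1}. When $|s|=N_{k-1}$, use \ref{U1} and Equation~\eqref{eq:block} with $h=T(u\cdot)$, where $u$ is the value of $Y_{1:k-1}$ determined by $s$. Each $T'(s)$ is a computable non-decreasing function of finitely many values of $T$, so $T'$ is computable or lower semicomputable when $T$ is. Finally, $T'(X_{1:N_k})\geq T(Y_{1:k})/3$, and $k\mapsto N_k$ is recursive and increasing. So if $T$ shows that the output isn't random in one of the three senses, then $T'$ does the same for the input.
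\end{proof}

For flat sets, the defect is known. Beigi, Etesami and Gohari \cite[Section~2]{BEG} prove that, if $K$ is the convex hull of finitely many positive mass functions, then $\df(K,\{1/2\})=0$ if and only if $K$ is flat. We use their result in the following form.

\begin{proposition}\label{prop:flat}
Let $K$ be positive. If $K$ is flat, then $\df(K,L)=0$ for all $L$. If $K$ is solid, then $\df(K,\{1/2\})>0$.
\end{proposition}

\begin{proof}
The defect is non-decreasing in $K$. A solid $K$ includes a solid polytope, which gives the second statement. A flat $K$ is included in a flat positive polytope, so it has block maps to $\{0,1\}$ with arbitrarily small bias $\epsilon$. Applied to $k$ successive blocks, such a map yields, under every strategy, a distribution within total variation distance $k\epsilon$ of the uniform one on $\{0,1\}^k$. A suitable map to $\Y$ takes this uniform distribution to within $|\Y|2^{-k}$ of a chosen element of $L$. Now take $k$ large, and then $\epsilon$ small.
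\end{proof}

\section{Refusing to answer doesn't help}\label{sec:completion}
An algorithm might inspect its input, and halt only if the input looks as if it was generated by one particular strategy. The strategies that would bias its output could then simply prevent it from producing any. To deal with this, we consider \emph{partial block maps} $f\colon\X^N\to\Y\cup\{\bot\}$. We show that if even one strategy makes $f$ answer with high probability, then some total block map is almost as good as $f$.

\begin{theorem}[Completion]\label{thm:completion}
From rational $c,\epsilon\in(0,1)$ and $m\in\N$, we can compute $n\in\N$ and a rational $\eta\in(0,1)$ with the following property. For every $c$-regular $K$, all gambles $g_1,\dots,g_m\colon\Y\to[0,1]$, and every partial block map $f$ of any length with $\uP(f\neq\bot)>1-\eta$, there is a block map $f'$ of length $n$ such that
\[
\uE_K(g_j\circ f')\leq\uE_K(g_j\circ f)+\epsilon\quad\text{for }j=1,\dots,m.
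\]
\end{theorem}

The idea is to follow the vector of conditional upper expectations of the $g_j\circ f$ down the event tree, and to measure how far it is from dominating the vector of a total block map. We build a strategy under which a regularised version of this distance hardly decreases on average. Where the vector makes a large step, we may have to change the strategy that makes $f$ answer completely. Where it makes a small step, a proportionally small change suffices. The sum of the squared step sizes has bounded expectation, so the new strategy stays at bounded relative entropy from the old one, and $f$ still answers with high probability. Wherever $f$ answers, the distance ends up non-positive, so it was small to begin with. The regularisation is the classical sup-convolution; see for instance Ref.~\cite{LL}.

\begin{proof}
Let
\[
\kappa\coloneqq\frac{\epsilon}{3(m+1)},\quad
a\coloneqq\frac{2c\kappa^2}{m},\quad
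C\coloneqq\frac{2m}{ca^2},\quad
k\coloneqq\Bigl\lceil\frac{3C}{\epsilon}\Bigr\rceil,\quad
n\coloneqq k^m,
\]
and choose $\eta$ such that $(2C/c+1)/\ln(1/\eta)\leq\epsilon/3$. Inequalities between vectors are meant coordinatewise, and $\|\cdot\|$ is the Euclidean norm.

\emph{Step 1: the distance.}
Let $V_\ell\subseteq[0,1]^m$ be the finite set of the vectors $(\uE_K(g_j\circ f'))_j$ for the block maps $f'$ of length $\ell$. These sets are non-empty and increase with $\ell$. Partition $[0,1]^m$ into $k^m$ cubes of side $1/k$. For some $\ell<n$, which we now fix, $V_\ell$ and $V_{\ell+1}$ meet the same cubes. Let
\[
\psi(z)\coloneqq\min_{u\in V_\ell}\max_j(u_j-z_j)\quad\text{for }z\in\R^m.
\]
This function is non-increasing and $1$-Lipschitz. We claim that for any vectors $z(x)\in\R^m$, $x\in\X$,
\begin{equation}\label{eq:closure}
\psi(\bar z)\leq\uE_K\bigl(\psi(z(\cdot))\bigr)+1/k,
\quad\text{where }\bar z_j\coloneqq\uE_K(z_j(\cdot)).
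\end{equation}
Indeed, choose for each $x$ a block map $f_x$ of length $\ell$ with $\uE_K(g_j\circ f_x)\leq z_j(x)+\psi(z(x))$ for all $j$. Consider the block map that reads one outcome $x$, and then applies $f_x$ to the next $\ell$ outcomes. By \ref{U1} and subadditivity, the $j$-th coordinate of its vector is at most $\bar z_j+\uE_K(\psi(z(\cdot)))$. Some element of $V_\ell$ lies in the same cube as this vector, which proves the claim.

Now let
\[
\Psi(v)\coloneqq\max_{z\in\R^m}\Bigl[\psi(z)-\frac{\|v-z\|^2}{2\kappa}\Bigr].
\]
Because $\psi$ is $1$-Lipschitz, the maximum is attained and $\psi\leq\Psi\leq\psi+\kappa/2$. Every maximiser $z$ satisfies $z\leq v$: lowering a coordinate $z_j>v_j$ to $v_j$ would reduce the penalty without reducing $\psi$.

\emph{Step 2: the step sizes.}
Let $N$ be the length of $f$, and $v_j(s)\coloneqq\uE_K(g_j\circ f\vert s)\in[0,1]$. It suffices to prove that $\psi(v(\square))\leq\epsilon$. Let
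\[
D(s)\coloneqq\max_j\osc v_j(s\cdot)
\quad\text{and}\quad
\theta(s)\coloneqq\min\{1,D(s)/a\}.
\]
Since $v_j(s)=\uE_K(v_j(s\cdot))$, we have $\|v(sx)-v(s)\|^2\leq mD(s)^2$ for all $x$.

The function $Q(y)\coloneqq y-y^2/2$ increases from $0$ to $1/2$ on $[0,1]$. By \ref{R1}, any gamble $h$ has variance at least $c(\osc h)^2/2$ under any $r\in K$. Hence
\[
E_r\bigl(Q(v_j(s\cdot))\bigr)
=Q\bigl(E_r(v_j(s\cdot))\bigr)-\tfrac12\operatorname{Var}_r(v_j(s\cdot))
\leq Q(v_j(s))-\tfrac c4(\osc v_j(s\cdot))^2.
\]
Summing over $j$ and over time gives $E^\nu(\sum_{i<N}D(X_{1:i})^2)\leq2m/c$, and therefore
\begin{equation}\label{eq:energy}
E^\nu\Bigl(\sum_{i=0}^{N-1}\theta(X_{1:i})^2\Bigr)\leq C
\quad\text{for every strategy }\nu.
\end{equation}

\emph{Step 3: the new strategy.}
Choose a strategy $\mu$ with $P^\mu(f=\bot)<\eta$, and let $Z(s)\coloneqq\Psi(v(s))-\kappa\sum_jv_j(s)$. For each $s$ with $|s|<N$, we're going to choose $\nu(s)\in K$ such that
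\begin{equation}\label{eq:step}
E_{\nu(s)}(Z(s\cdot))\geq Z(s)-\theta(s)^2/k
\quad\text{and}\quad
\|\nu(s)-\mu(s)\|^2\leq2\theta(s)^2.
\end{equation}
Write $D$ and $\theta$ for $D(s)$ and $\theta(s)$, and let $z\leq v(s)$ be a maximiser in the definition of $\Psi(v(s))$.

If $D<a$, let $\nu(s)\coloneqq(1-\theta)\mu(s)+\theta r^\circ$. By \ref{R2},
\begin{equation}\label{eq:drift}
E_{\nu(s)}(v_j(s\cdot))\leq v_j(s)-\theta c\osc v_j(s\cdot)\quad\text{for all }j.
\end{equation}
Using the same $z$ in the maximum that defines $\Psi(v(sx))$, we get
\[
\Psi(v(sx))\geq\Psi(v(s))-\frac1\kappa\bigl\langle v(s)-z,\,v(sx)-v(s)\bigr\rangle-\frac{mD^2}{2\kappa}.
\]
The inner product has non-positive expectation under $\nu(s)$, by Equation~\eqref{eq:drift} and because $v(s)-z\geq0$. Using Equation~\eqref{eq:drift} once more, and then $\theta=D/a$,
\[
E_{\nu(s)}(Z(s\cdot))-Z(s)\geq-\frac{mD^2}{2\kappa}+\kappa\theta cD=0.
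\]

If $D\geq a$, so $\theta=1$, let $z(x)\coloneqq z+v(sx)-v(s)$. Then $\uE_K(z_j(\cdot))=z_j$ for all $j$, so Equation~\eqref{eq:closure} provides some $\nu(s)\in K$ with $E_{\nu(s)}(\psi(z(\cdot)))\geq\psi(z)-1/k$. Since
\[
\Psi(v(sx))\geq\psi(z(x))-\frac{\|v(s)-z\|^2}{2\kappa},
\]
it follows that $E_{\nu(s)}(\Psi(v(s\cdot)))\geq\Psi(v(s))-1/k$. Also, $E_{\nu(s)}(v_j(s\cdot))\leq v_j(s)$ for all $j$.

This proves the first inequality in~\eqref{eq:step} in both cases. The second holds because the squared distance between two mass functions is at most $2$.

\emph{Step 4: the map still answers.}
By \ref{R1} and Equation~\eqref{eq:step},
\[
\sum_x\nu(s)(x)\ln\frac{\nu(s)(x)}{\mu(s)(x)}
\leq\sum_x\frac{(\nu(s)(x)-\mu(s)(x))^2}{\mu(s)(x)}
\leq\frac{2\theta(s)^2}{c}.
\]
By the chain rule and Equation~\eqref{eq:energy}, the relative entropy of $P^\nu$ with respect to $P^\mu$ on $\X^N$ is therefore at most $2C/c$. Let $\alpha\coloneqq P^\nu(f=\bot)$. The log-sum inequality, applied to the event $\{f=\bot\}$ and its complement, shows that this relative entropy is at least $\alpha\ln(1/\eta)-\ln2$. Hence $\alpha\leq\epsilon/3$.

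Finally, consider any $s\in\X^N$. If $f(s)\neq\bot$, then $v(s)\in V_0\subseteq V_\ell$, so $\psi(v(s))\leq0$. Otherwise, $v(s)=0$ and $\psi(v(s))\leq1$. Equations~\eqref{eq:energy} and~\eqref{eq:step} now give
\[
\psi(v(\square))-m\kappa\leq Z(\square)\leq E^\nu(Z(X_{1:N}))+\frac Ck\leq\frac\kappa2+\alpha+\frac Ck,
\]
so $\psi(v(\square))\leq\epsilon$.
\end{proof}

Even for total maps, the bound on the length is informative.

\begin{corollary}[The defect is computable]\label{cor:length}
From rational $c,\epsilon\in(0,1)$ and $|\Y|$, we can compute an $n$ such that $\df_n(K,L)\leq\df(K,L)+3\epsilon$ for all $c$-regular $K$ and all $L$ on $\Y$. In particular, $\df(K,L)$ is a computable real number when such $K$ and $L$ are computable.
\end{corollary}

\begin{proof}
Let $g_1,\dots,g_m$ be an $\epsilon$-net in $[0,1]^\Y$ for the maximum norm. Restricting the maximum in the definition of $\df(f')$ to this net changes it by at most $2\epsilon$. So Theorem~\ref{thm:completion} replaces any block map $f$ by an $f'$ of length $n$ with $\df(f')\leq\df(f)+3\epsilon$.
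\end{proof}

We can now record a positive defect in a finite object.

\begin{definition}[Obstruction]
An \emph{obstruction} for $K$ consists of an outcome set $\Y$, rational gambles $g_1,\dots,g_m\colon\Y\to[0,1]$, rational numbers $b_1,\dots,b_m\geq0$ and a rational $\eta\in(0,1)$, such that for all partial block maps $f$,
\[
\uP(f\neq\bot)>1-\eta\ \Rightarrow\ \uE_K(g_j\circ f)>b_j+\eta\text{ for some }j.
\]
A path $\varpi\in\Y^\N$ \emph{exceeds} the obstruction if $\overline{\operatorname{av}}_R(g_j,\varpi)>b_j$ for some $j$ and some infinite recursive set $R$.
\end{definition}

\begin{corollary}\label{cor:obstruction}
If $K$ is positive and solid, and $\df(K,L)>0$, then there is an obstruction for $K$ that no weakly Church random path for $L$ exceeds.
\end{corollary}

\begin{proof}
Take a rational $\epsilon>0$ with $5\epsilon<\df(K,L)$, a rational $\epsilon$-net $g_1,\dots,g_m$ as above, and rational $b_j$ with $\uE_L(g_j)\leq b_j\leq\uE_L(g_j)+\epsilon$. Take $\eta$ from Theorem~\ref{thm:completion}, and decrease it if necessary so that $\eta\leq\epsilon$. Suppose some partial $f$ with $\uP(f\neq\bot)>1-\eta$ had $\uE_K(g_j\circ f)\leq b_j+\eta$ for all $j$. Its completion $f'$ would satisfy $\uE_K(g_j\circ f')\leq\uE_L(g_j)+3\epsilon$ for all $j$, so $\df(f')\leq5\epsilon$, a contradiction. We therefore have an obstruction, and $\uE_L(g_j)\leq b_j$ gives the remaining claim.
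\end{proof}

\section{From single outputs to relative frequencies}\label{sec:frequencies}
In this section, we fix $K$, an obstruction for it, and a Turing functional $\Phi$ with outputs in the corresponding set $\Y$. Let $H_n$ be the open set of all $\omega$ with $\Phi(\omega,n)\neq\bot$, and call a situation $t$ \emph{productive} if $\uP(H_n\vert t)>1-\eta$ for all $n$. For finite non-empty $R\subseteq\N$, consider the event
\[
C(j,R,N)\coloneqq\Bigl\{\omega\colon\frac1{|R|}\sum_{n\in R}g_j(\Phi(\omega_{1:N},n))>b_j+\frac\eta2\Bigr\},
\]
and let $\gamma\coloneqq\eta/(8m)$.

\begin{proposition}\label{prop:frequencies}
Suppose that $P^\nu(X_{1:d}\text{ is productive}\,\vert\,s)\geq1/2$ for all strategies $\nu$ and all $d\geq|s|$. Then for all $M,n_0\in\N$, there are an index $j$, a set $R$ of $M$ integers greater than $n_0$, and some $N\geq|s|$, such that $\uP(C(j,R,N)\vert s)>\gamma$.
\end{proposition}

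In a productive situation, each output can be biased in some direction $g_j$. The difficulty is that $j$ may depend on the earlier inputs, which a test that only sees the outputs doesn't know. We get around this by noting that the attainable biases of remote outputs form bounded supermartingales. We first spend almost all of their possible expected decrease. After that, whatever we do to bias one output costs almost nothing for the later ones.

\begin{proof}
Let $w_j(t,n)\coloneqq\uE_K(g_j(\Phi(X,n))\vert t)$. If $t$ is productive and $n\in\N$, then by \ref{U2} the partial block map $u\mapsto\Phi(tu,n)$, on sufficiently long blocks $u$, answers with upper probability greater than $1-\eta$. Hence $w_j(t,n)>b_j+\eta$ for some $j$.

By a diagonal argument, there is an infinite set $\mathcal N\subseteq\N$ along which $w_j(t,n)$ converges to some $w_j(t)\in[0,1]$, for all $j$ and $t$. By \ref{U1} and the continuity of $\uE_K$, each $w_j$ is a supermartingale. For every productive $t$, there is some $j$ with $w_j(t)\geq b_j+\eta$.

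Fix $0<\delta<\gamma/2$. Choose $\nu_0$ and $d_0\geq|s|$ that come within $\delta$ of the infimum of $E^\nu(\sum_iw_i(X_{1:d})\vert s)$ over all strategies $\nu$ and all $d\geq|s|$. By assumption, we can fix $j$ such that
\[
\alpha\coloneqq P^{\nu_0}(A\vert s)\geq\frac1{2m},
\quad\text{where }A\coloneqq\{w_j(X_{1:d_0})\geq b_j+\eta\}.
\]
Let $\nu$ be any strategy that agrees with $\nu_0$ in the situations of length less than $d_0$, and let $d\geq d_0$. The differences $w_i(t)-E^\nu(w_i(X_{1:d})\vert t)$, for $|t|=d_0$, are non-negative. By our choice of $\nu_0$ and $d_0$, their sum over $i$, evaluated in $t=X_{1:d_0}$, has expectation at most $\delta$ given $s$. Therefore
\begin{equation}\label{eq:stable}
E^\nu(\ind_Aw_j(X_{1:d})\vert s)\geq\alpha(b_j+\eta)-\delta.
\end{equation}

We now build such a $\nu$ in $M$ rounds. In round $k$, choose $n_k\in\mathcal N$ with $n_k>n_{k-1}$ and $w_j(t,n_k)>w_j(t)-\delta$ for all of the finitely many $t$ of length $d_{k-1}$. By \ref{U2}, we can then choose $d_k>d_{k-1}$, and the values of $\nu$ in the situations of lengths $d_{k-1},\dots,d_k-1$, such that
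\[
E^\nu\bigl(g_j(\Phi(X_{1:d_k},n_k))\big\vert t\bigr)>w_j(t)-\delta
\quad\text{for all these }t.
\]
Let $R\coloneqq\{n_1,\dots,n_M\}$, $N\coloneqq d_M$ and $G\coloneqq\frac1M\sum_{n\in R}g_j(\Phi(X_{1:N},n))\in[0,1]$. Since $g_j(\Phi(X_{1:d},n))$ is non-decreasing in $d$, Equation~\eqref{eq:stable} gives
\[
\alpha(b_j+\eta)-2\delta\leq E^\nu(\ind_AG\vert s)
\leq\alpha(b_j+\eta/2)+P^\nu(G>b_j+\eta/2\,\vert\,s).
\]
The last probability is therefore at least $\eta/(4m)-2\delta>\gamma$.
\end{proof}

\section{A path that defeats all algorithms}\label{sec:path}
We now put these finite pieces together.

\begin{proposition}\label{prop:generic}
For any computable credal set $K$ and any countable set $\A$ of test processes, there is an $\A$-random path $\omega$ for $K$ such that every path computed by $\omega$ exceeds all obstructions for $K$ on the same outcome set.
\end{proposition}

We construct $\omega$ by finite extension, while maintaining a small open set of paths to be avoided. This format comes from forcing with bushy trees, which goes back to Kumabe; see Refs.~\cite{GM,KM}. Here smallness is measured by upper probability. For each functional, we either prevent some output from appearing, or use Proposition~\ref{prop:frequencies} to bias infinitely many groups of outputs. The sets to be avoided needn't be effective, so some care is needed to keep the selected output positions recursive.

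\begin{proof}
A \emph{condition} is a pair $(s,B)$ with $B$ open and $\uP(B\vert s)<1$. A condition $(s',B')$ \emph{extends} it if $s'\sqsupseteq s$ and $B'\supseteq B$. Starting from $(\square,\emptyset)$, we build a sequence of successive extensions by carrying out countably many tasks. Some tasks create countably many further ones, and we dovetail so that each is eventually carried out.

By \ref{U1}, the situation in a condition can always be lengthened by one outcome, and we do so after every task. The situations then determine a path $\omega$. This path avoids every set $B$ in the sequence: otherwise, as $B$ is open, some later condition $(s',B')$ would have $\Gamma(s')\subseteq B\subseteq B'$.

\emph{Randomness.}
There is one task for each supermartingale $T\in\A$ for $K$. Given $(s,B)$, add to $B$ all $\Gamma(t)$ with $t\sqsupseteq s$ and $T(t)\geq a$. For large enough $a$, the result is a condition, by \ref{U2} and \ref{U3}. Then $T$ is bounded on $\omega$.

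\emph{Functionals.}
There is also one task for each obstruction and each functional $\Phi$ with the same outcome set. We use the notation of Section~\ref{sec:frequencies}. Let $(s,B)$ be the current condition. If $\uP(B\cup H_n\vert t)<1$ for some $n$ and $t\sqsupseteq s$, we pass to $(t,B\cup H_n)$. Then $\Phi(\omega,n)=\bot$, and the task is finished.

Otherwise, subadditivity shows that every $t\sqsupseteq s$ with $\uP(B\vert t)<\eta$ is productive. By \ref{U3}, applied to the supermartingale $\uP(B\vert\cdot)$, every $t\sqsupseteq s$ with $\uP(B\vert t)\leq\eta/2$ then satisfies the hypothesis of Proposition~\ref{prop:frequencies}. Using \ref{U4}, we extend $s$ so that $\uP(B\vert s)<\eta/8$.

We select output positions in stages $d=|s|,|s|+1,\dots$ At stage $d$, we search for a set $W_d$ of extensions of $s$ of length $d$ and, for each $t\in W_d$ in lexicographic order, an index $j_t$, a finite set $R_t$ of newly selected positions and some $N_t\geq d$, such that:
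\begin{enumerate}[label=(\alph*)]
\item $\uP(X_{1:d}\notin W_d\vert s)<1/3$;
\item all elements of $R_t$ are greater than all previously selected positions, and $|R_t|$ is greater than $4/\eta$ times the number of those positions;
\item $\uP(C_t\vert t)>\gamma$, where $C_t\coloneqq C(j_t,R_t,N_t)$.
\end{enumerate}
These requirements are semidecidable, because $K$ is computable, and they don't mention $B$. They can also be met: the set of all $t\sqsupseteq s$ of length $d$ with $\uP(B\vert t)\leq\eta/2$ satisfies (a) by \ref{U3}, and Proposition~\ref{prop:frequencies} supplies the rest. So every stage terminates. By (a) and (b), the union $R$ of all $R_t$ is infinite and is enumerated in increasing order, so it is recursive.

For $t\sqsupseteq s$, let
\[
u(t)\coloneqq\liminf_{d\to\infty}\uP(X_{1:d}\notin W_d\vert t).
\]
By \ref{U1} and Fatou's lemma, $E_r(u(t\cdot))\leq u(t)$ for all $r\in K$, and by (a), $u(s)\leq1/3$. Let $B^+$ be the union of all $\Gamma(t)$ with $t\sqsupseteq s$ and $u(t)>1/2$. By \ref{U3}, $\uP(B^+\vert s)\leq2/3$. Hence $(s,B\cup B^+)$ is a condition, and we pass to it. We also create, for each $i\in\N$, the further task of ensuring that $\omega\in C_t$ for some $t\in W_d$ with $d\geq i$.

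\emph{The further tasks.}
Let $(s',B')$ be any later condition. By \ref{U4}, we may assume that $\uP(B'\vert s')<\gamma/4$. Since $B^+\subseteq B'$, we have $u(s')\leq1/2$. So there is some $d\geq\max\{i,|s'|\}$ with $\uP(X_{1:d}\notin W_d\vert s')<2/3$. By \ref{U3}, the event $\{\uP(B'\vert X_{1:d})\geq\gamma\}$ has upper probability at most $1/4$ given $s'$. As $2/3+1/4<1$, some $t\in W_d$ extends $s'$ and has $\uP(B'\vert t)<\gamma$.

By \ref{U3} again, the event $\{\uP(B'\vert X_{1:N_t})=1\}$ has upper probability less than $\gamma$ given $t$. By (c), it can't include $C_t\cap\Gamma(t)$. So there is some $s''\sqsupseteq t$ of length $N_t$ with $\Gamma(s'')\subseteq C_t$ and $\uP(B'\vert s'')<1$. Passing to $(s'',B')$ finishes the task.

\emph{Verification.}
Suppose that $\omega$ computes $\varpi$ through $\Phi$. Then the task for $\Phi$ and any given obstruction didn't end in the first case, so $\omega\in C_t$ for infinitely many $t$. Infinitely many of these have the same index $j_t=j$. For each of them, the average of $g_j(\varpi_n)$ over $n\in R_t$ is greater than $b_j+\eta/2$. By (b), the earlier positions make up a fraction less than $\eta/4$ of $R\cap[1,\max R_t]$. Since $0\leq g_j\leq1$, we conclude that $\overline{\operatorname{av}}_R(g_j,\varpi)\geq b_j+\eta/4$.
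\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
If $K$ is positive, take the path from Proposition~\ref{prop:generic}. For solid $K$, it has the required property by Corollary~\ref{cor:obstruction}. For flat $K$, all defects vanish by Proposition~\ref{prop:flat}.

If $K$ contains the point mass at $x$, take the constant path $\omega=(x,x,\dots)$. No supermartingale for $K$ increases along it, so it is $\A$-random. Any path $\varpi$ it computes is recursive, and therefore takes some value $y$ on an infinite recursive set. If $\varpi$ is weakly Church random for $L$, then $L$ must contain the point mass at $y$. The constant block map with value $y$ then has zero defect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We've proved (i)$\Rightarrow$(ii) in Section~\ref{sec:simulation}, and (ii)$\Rightarrow$(iii) is trivial. Proposition~\ref{prop:order} gives (iii)$\Rightarrow$(iv), and Theorem~\ref{thm:path} gives (iv)$\Rightarrow$(i).
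\end{proof}

For a single target $L$, the negative result needs no computability at all.

\begin{corollary}\label{cor:noncomputable}
Let $K$ and $L$ be credal sets, with $K$ admissible and $\df(K,L)>0$. For any countable $\A$, some $\A$-random path for $K$ computes no weakly Church random path for $L$.
\end{corollary}

\begin{proof}
The argument for point masses didn't use computability. So by Proposition~\ref{prop:flat}, we may assume that $K$ is positive and solid. Approximate it in Hausdorff distance by rational polytopes $K_i\subseteq K$ that all include a fixed neighbourhood of an interior point. These sets and $K$ are $c$-regular for a common $c$. By backward recursion, $\df_n(K_i,L)\to\df_n(K,L)$ for each $n$, so Corollary~\ref{cor:length} implies that $\df(K_i,L)>0$ for some $i$. Apply Theorem~\ref{thm:path} to this $K_i$. The resulting path is also $\A$-random for $K$, because $K_i\subseteq K$.
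\end{proof}

Combining Theorem~\ref{thm:main} with Proposition~\ref{prop:flat}, we also see when imprecision can be removed altogether.

\begin{corollary}
Let $K$ be computable and positive. Then all Martin-L\"of random paths for $K$ compute a fair-coin Martin-L\"of random path if and only if $K$ is flat.
\end{corollary}

\section{The random degrees determine the interval}\label{sec:intervals}
We return to binary outcomes. The width of an interval forecast isn't protected against computation: the product of $k$ outcomes simulates $[p^k,q^k]$ from $[p,q]$ with zero defect. The quantity to look at is the \emph{odds ratio}
\[
\lambda(I)\coloneqq\frac{q(1-p)}{p(1-q)}\quad\text{for }I=[p,q]\subseteq(0,1).
\]
It equals one exactly when $I$ is precise, and it is the same for $I$ and for its \emph{reflection} $1-I\coloneqq[1-q,1-p]$.

\begin{lemma}\label{lem:odds}
Let $I=[p,q]$ with $0<p<q<1$, and let $J=[a,b]\subseteq(0,1)$. If $\df(I,J)=0$, then either $\lambda(J)>\lambda(I)$ or $J\in\{I,1-I\}$.
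\end{lemma}

The weak inequality $\lambda(J)\geq\lambda(I)$ is a form of the Santha--Vazirani bound \cite{SV,RVW}. We need the cases of equality, also for limits of block maps, so we prove the bound with a remainder term. The induction over the event tree follows the method in Ref.~\cite{BEG}.

\begin{proof}
Let $\lambda\coloneqq\lambda(I)$, $\ell(x)\coloneqq1+(\lambda-1)x$ and $F(x)\coloneqq\lambda x/\ell(x)$. The increasing function $F$ multiplies odds by $\lambda$, so $F(p)=q$ and $F(1-q)=1-p$. Let $\rho(x)$ be the distance from $x$ to $\{0,p,1-q,1\}$, and
\[
G\coloneqq F+\beta\rho,\quad\text{where }\beta\coloneqq\frac{(\lambda-1)\min\{p(1-p),q(1-q)\}}{2\lambda^3}.
\]
We claim that
\begin{equation}\label{eq:twopoint}
G(\lE_I(h))\leq\uE_I(G\circ h)\quad\text{for all }h\colon\{0,1\}\to[0,1].
\end{equation}
Exchanging the outcomes and reflecting $I$ leaves $G$ unchanged, so we may assume that $x_1\coloneqq h(1)\geq h(0)\eqqcolon x_0$. Let $\Delta\coloneqq x_1-x_0$ and $x\coloneqq\lE_I(h)=px_1+(1-p)x_0$. Then $F(x)=q'F(x_1)+(1-q')F(x_0)$, with $q'\coloneqq p\ell(x_1)/\ell(x)$. Since $q=\lambda p/\ell(p)$ and $1\leq\ell\leq\lambda$ on $[0,1]$,
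\[
q-q'=\frac{p(1-p)(\lambda-1)(1+\lambda x_0-x_1)}{\ell(p)\ell(x)}
\geq\frac{p(1-p)(\lambda-1)(1-\Delta)}{\lambda^2}.
\]
Also, $F(x_1)-F(x_0)=\lambda\Delta/[\ell(x_0)\ell(x_1)]\geq\Delta/\lambda$. Hence
\[
qF(x_1)+(1-q)F(x_0)-F(x)\geq2\beta\Delta(1-\Delta)\geq\beta\min\{\Delta,1-\Delta\}.
\]
On the other hand, $\rho(x)-q\rho(x_1)-(1-q)\rho(x_0)$ is at most $\Delta$, because $\rho$ is $1$-Lipschitz. It is also at most $|x-p|=|(1-p)x_0-p(1-x_1)|\leq1-\Delta$. Together, these estimates give $G(x)\leq qG(x_1)+(1-q)G(x_0)$, and therefore Equation~\eqref{eq:twopoint}.

Since $G(0)=0$ and $G(1)=1$, backward induction with \ref{U1} and Equation~\eqref{eq:twopoint} shows that $G(\lP(A))\leq\uP(A)$ for all events $A$ that depend on finitely many outcomes. If $\df(I,J)=0$, then Equation~\eqref{eq:binary}, compactness and the continuity of $G$ provide some $x\in[a,1]$ with
\[
b\geq F(x)+\beta\rho(x)\geq F(a).
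\]
If $b>F(a)$, then $\lambda(J)>\lambda$. Otherwise, $x=a$ and $\rho(a)=0$. Then $a\in\{p,1-q\}$, and $J=[a,F(a)]$ is $I$ or $1-I$.
\end{proof}

\begin{theorem}[Imprecision survives computation]\label{thm:rigid}
Let $I=[p,q]$ with $0<p<q<1$, and let $J\subseteq(0,1)$ be an interval forecast. Neither needs to be computable.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $\lambda(J)\leq\lambda(I)$ and $J\notin\{I,1-I\}$, then some Martin-L\"of random path for $I$ computes no weakly Church random path for $J$.
\item For each of Martin-L\"of, computable, Schnorr and weak Church randomness, the random paths for $I$ and those for $J$ have the same set of Turing degrees if and only if $J\in\{I,1-I\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (i) follows from Lemma~\ref{lem:odds} and Corollary~\ref{cor:noncomputable}. For (ii), exchanging zeroes and ones maps the random paths for $I$ onto those for $1-I$. If $J\notin\{I,1-I\}$, take an interval with the largest odds ratio among $I$ and $J$. It is imprecise, so we can apply (i) with this interval as the source and the other as the target. By Proposition~\ref{prop:order}, the resulting path has a degree that is random for the former and not for the latter, in all four senses.
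\end{proof}

The proof gives more: unless $J\in\{I,1-I\}$, the two classes of random paths aren't even Muchnik equivalent. So the intervals $[1/2-\delta,1/2+\delta]$ with $0\leq\delta<1/2$ yield a strictly decreasing chain of Muchnik degrees. The intervals with a fixed odds ratio $\lambda>1$, taken up to reflection, yield an antichain of the size of the continuum.

Nor does it help to describe the processed data by non-stationary forecasts. A \emph{computable forecasting system} $\varphi$ assigns to each binary situation $s$ an interval $\varphi(s)$, with uniformly computable endpoints. Computable randomness for $\varphi$ is defined as before, using $\uE_{\varphi(s)}$ in the situation $s$. By Theorem~23 in Ref.~\cite{CB}, if $\varpi$ is computably random for $\varphi$, and a recursive $S\colon\{0,1\}^*\to\{0,1\}$ takes the value one infinitely often along $\varpi$, then for all gambles $g$,
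\begin{equation}\label{eq:calibration}
\limsup_{n\to\infty}
\frac{\sum_{k<n}S(\varpi_{1:k})\bigl[g(\varpi_{k+1})-\uE_{\varphi(\varpi_{1:k})}(g)\bigr]}{\sum_{k<n}S(\varpi_{1:k})}\leq0.
\end{equation}

\begin{corollary}[Non-stationary forecasts]
Let $I=[p,q]$ be computable, with $0<p<q<1$, and let $\omega$ be the path from Theorem~\ref{thm:path}. Suppose that $\omega$ computes a path $\varpi$ that is computably random for a computable forecasting system $\varphi$. Then every accumulation point $J$ of the sequence of intervals $\varphi(\varpi_{1:n})$ satisfies $\df(I,J)=0$. In particular, $J$ contains $0$ or $1$, or $\lambda(J)\geq\lambda(I)$.
\end{corollary}

\begin{proof}
Suppose that $J=[a,b]$ has $\df(I,J)>0$. By Equation~\eqref{eq:binary}, the defect is continuous in $a$ and $b$. So there are a rational $\epsilon>0$ and a rational interval forecast $J'\supseteq[a-3\epsilon,b+3\epsilon]\cap[0,1]$ with $\df(I,J')>0$.

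Compute rational $\epsilon$-approximations $a_s$ and $b_s$ to the endpoints of $\varphi(s)$, and select the situation $s$ when $[a_s-\epsilon,b_s+\epsilon]\cap[0,1]\subseteq J'$. This rule is recursive, it selects infinitely often along $\varpi$, and $\varphi(s)\subseteq J'$ for all selected $s$. The outcomes of $\varpi$ that follow the selected situations form a path $\varpi'$ that $\omega$ computes. For any infinite recursive $R$, keeping only the selections whose rank belongs to $R$ is again a recursive rule. So Equation~\eqref{eq:calibration} shows that $\varpi'$ is weakly Church random for $J'$, contradicting Theorem~\ref{thm:path}.
\end{proof}

\section{Conclusion}
From the point of view of what can be computed from a Martin-L\"of random sequence, the value of a computable precise forecast in $(0,1)$ is immaterial. We have seen that imprecise forecasts behave quite differently. The conversions that are possible are exactly those that can be approximated on finite blocks, and none of them can be undone, apart from the identity and reflection. This gives the imprecision in a random sequence a meaning that doesn't depend on how its outcomes were encoded or processed.

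Two questions remain. First, our theorems cover all interval forecasts, but on three or more outcomes they leave out the source credal sets that meet the boundary of the simplex without containing a point mass. Positivity is used in Steps~2 and~4 of the proof of Theorem~\ref{thm:completion}, and we don't know whether Theorem~\ref{thm:main} holds without it. Secondly, for source intervals centred at $1/2$, the attainable pairs $(\lP(A),\uP(A))$ are described in Ref.~\cite[Appendix~A]{BEG}, which makes our criterion explicit through Equation~\eqref{eq:binary}. For other source intervals, Corollary~\ref{cor:length} computes the defect to any precision, but we have no closed form for the targets where it vanishes.

\begin{thebibliography}{99}
\bibitem{BBEG} S.~Beigi, A.~Bogdanov, O.~Etesami and S.~Guo. Complete classification of generalized Santha--Vazirani sources. arXiv:1709.03053, 2017.
\bibitem{BEG} S.~Beigi, O.~Etesami and A.~Gohari. Deterministic randomness extraction from generalized and distributed Santha--Vazirani sources. \emph{SIAM Journal on Computing}, 46:1--36, 2017. References are to arXiv:1412.6641.
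\bibitem{BM} L.~Bienvenu and B.~Monin. Von Neumann's biased coin revisited. In \emph{Proceedings of LICS}, 2012.
\bibitem{CB} G.~de Cooman and J.~De Bock. Randomness is inherently imprecise. \emph{International Journal of Approximate Reasoning}, 141:28--68, 2022.
\bibitem{CPB} G.~de Cooman, F.~Persiau and J.~De Bock. Randomness and imprecision: from supermartingales to randomness tests. arXiv:2308.13462, 2023.
\bibitem{GM} N.~Greenberg and J.~S. Miller. Diagonally non-recursive functions and effective Hausdorff dimension. \emph{Bulletin of the London Mathematical Society}, 43:636--654, 2011.
\bibitem{Jockusch} C.~G. Jockusch, Jr. Degrees of functions with no fixed points. In \emph{Logic, Methodology and Philosophy of Science VIII}. North-Holland, 1989.
\bibitem{Kautz} S.~M. Kautz. \emph{Degrees of Random Sets}. PhD thesis, Cornell University, 1991.
\bibitem{KM} M.~Khan and J.~S. Miller. Forcing with bushy trees. \emph{Bulletin of Symbolic Logic}, 23:160--180, 2017.
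\bibitem{LL} J.-M. Lasry and P.-L. Lions. A remark on regularization in Hilbert spaces. \emph{Israel Journal of Mathematics}, 55:257--266, 1986.
\bibitem{Miller} J.~S. Miller. Extracting information is hard: a Turing degree of non-integral effective Hausdorff dimension. \emph{Advances in Mathematics}, 226:373--384, 2011.
\bibitem{vN} J.~von Neumann. Various techniques used in connection with random digits. \emph{National Bureau of Standards Applied Mathematics Series}, 12:36--38, 1951.
\bibitem{PBC1} F.~Persiau, J.~De Bock and G.~de Cooman. Computable randomness is about more than probabilities. arXiv:2005.00471, 2020.
\bibitem{PBC2} F.~Persiau, J.~De Bock and G.~de Cooman. A remarkable equivalence between non-stationary precise and stationary imprecise uncertainty models in computable randomness. \emph{Proceedings of Machine Learning Research}, 147:244--253, 2021.
\bibitem{RVW} O.~Reingold, S.~Vadhan and A.~Wigderson. A note on extracting randomness from Santha--Vazirani sources. Manuscript, 2004.
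\bibitem{SV} M.~Santha and U.~V. Vazirani. Generating quasi-random sequences from semi-random sources. \emph{Journal of Computer and System Sciences}, 33:75--87, 1986.
\bibitem{ZL} A.~K. Zvonkin and L.~A. Levin. The complexity of finite objects and the development of the concepts of information and randomness by means of the theory of algorithms. \emph{Russian Mathematical Surveys}, 25(6):83--124, 1970.
\end{thebibliography}

\appendix
\section{Proofs of the auxiliary results}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For \ref{U1}, note that $E^\nu(h\vert s)=\sum_x\nu(s)(x)E^\nu(h\vert sx)$, and that $\nu(s)$ and the restrictions of $\nu$ to the subtrees rooted in the different $sx$ can be chosen independently. Statements \ref{U2} and \ref{U3} follow by taking suprema over $\nu$ in the union bound, the monotone convergence theorem and Ville's inequality.

For \ref{U4}, suppose that $\uP(B\vert t)>\delta>0$ for all $t\sqsupseteq s$, and let $\beta\coloneqq\uP(B\vert s)$. Since $B$ is open, we can choose $\nu$ and $d\geq|s|$ such that $\alpha\coloneqq P^\nu(\Gamma(X_{1:d})\subseteq B\,\vert\,s)$ is as close to $\beta$ as we like. Change $\nu$ from depth $d$ onwards so that $P^\nu(B\vert t)\geq\delta$ for all $t\sqsupseteq s$ of length $d$. This shows that $\beta\geq\alpha+(1-\alpha)\delta$. Letting $\alpha\to\beta$, we find that $\beta=1$.
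\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Only the last implication needs proof, and we use the betting argument in Ref.~\cite[Lemma~22]{CB}, which is due to Shafer and Vovk. Suppose that $\omega$ isn't weakly Church random for $K$. After rescaling and approximating, we find an infinite recursive $R$, a rational gamble $g\colon\X\to[0,1]$ and rational $b\in[0,1]$ and $\epsilon\in(0,1)$ such that $\uE_K(g)\leq b$ and $\overline{\operatorname{av}}_R(g,\omega)>b+\epsilon$. Then
\[
T(s)\coloneqq\prod_{k\in R,\,k\leq|s|}\Bigl[1+\frac\epsilon2(g(s_k)-b)\Bigr]
\]
is a computable test supermartingale for $K$. Since $\ln(1+y)\geq y-y^2$ for $y\geq-1/2$, we get $T(\omega_{1:n})\geq\exp(\epsilon^2|R\cap[1,n]|/4)$ for infinitely many $n$. So $\omega$ isn't Schnorr random for $K$.
\end{proof}

\end{document}
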